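\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\lambda}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title{\Large\bf A short proof of the structure theorems for Tanabe algebras}
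\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanabe algebras $\T_l(r,p,n)$, $l\in\hf\Z_{\geq0}$, are the partition algebras attached to the complex reflection group $G(r,p,n)$. Mishra and Srivastava determined their irreducible modules, their Bratteli diagram, and the action of their Jucys-Murphy elements on Gelfand-Tsetlin bases. This paper gives a short proof of all three results, starting from textbook facts about finite groups and symmetric groups. Contents of boxes show that one induced module is multiplicity free. This splits tensor space into irreducible summands indexed by paths, and the three results are read off from that splitting. For the centralizer algebras, the proof requires no inequality between $n$ and $l$.
\end{abstract}

\section{Introduction}\label{int}

Let $V=\C^n$. The operators on $V^{\otimes k}$ that commute with the permutation matrices are described by the partition algebra $\C A_k(n)$ of Jones \cite{J94} and Martin \cite{M94}. Between consecutive partition algebras lies an algebra $\C A_{k+\hf}(n)$, also due to Martin \cite{M00}. Halverson and Ram \cite{HR05} analysed the resulting tower by alternating restriction and induction between $S_n$ and $S_{n-1}$, and they obtained Jucys-Murphy elements from the sums of transpositions in these two groups.

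For the complex reflection group $G(r,p,n)$, the commuting operators were found by Tanabe \cite{T97}, and Orellana \cite{Ore07} worked out their representation theory when $p=1$. Mishra and Srivastava \cite{MS} treated all $p$. They introduced a subgroup $L(r,p,n)$ in place of $S_{n-1}$, and a tower of \emph{Tanabe algebras}
$$\T_0(r,p,n)\subseteq\T_{\hf}(r,p,n)\subseteq\T_1(r,p,n)\subseteq\cdots.$$

We give a new proof of their main results, which are the following.
\begin{enumerate}[(a)]
\item On Tanabe algebras:
\begin{enumerate}[(i)]
\item The irreducible modules of the centralizer algebra at level $l$, and hence those of $\T_l(r,p,n)$ for $n\geq 2l$, are indexed by an explicit set $\Omega_l$ (Theorem \ref{main}(a); \cite[Theorems 6.4 and 6.5]{MS}).
\item The Bratteli diagram is a simple graph whose edges alternately remove and add a box (Theorem \ref{main}(b); \cite[Corollary 6.6]{MS}).
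\item The Jucys-Murphy elements commute for all $n$ and act on Gelfand-Tsetlin bases by signed contents, with one extra element for $G(2,2,2k)$ (Theorem \ref{jm}; \cite[Theorem 7.6]{MS}).
\end{enumerate}
\item On complex reflection groups:
\begin{enumerate}[(i)]
\item Bases for the irreducible $G(r,p,n)$-modules (Remark \ref{basis}; \cite[Theorem 4.10]{MS}).
\item Their restrictions to $L(r,p,n)$ (Theorem \ref{branch}; \cite[Theorem 4.12]{MS}).
\item The constituents of tensor space for both groups (Lemma \ref{paths}; \cite[Theorem 6.3]{MS}).
\end{enumerate}
\end{enumerate}
Two points in the wording of \cite[Theorem 7.6]{MS} need care, namely the value of the first Jucys-Murphy element and the sense in which the basis is unique. They are settled in Remark \ref{reading}.

The simplification comes from four changes.

First, the branching rule in \cite{MS} rests on the Okounkov-Vershik theory of wreath products, on bases modelled on higher Specht polynomials, and on a comparison of two iterated restrictions in terms of necklaces. We compute an induced module instead. Its constituents are told apart by their content sums, so no basis is needed.

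Second, we decompose tensor space once, compatibly with the whole tower. The irreducible modules, both restriction rules, the Gelfand-Tsetlin bases and the eigenvalues all come from this decomposition.

Third, we describe Tanabe algebras as intersections of two subalgebras. This removes the need for structure constants.

Fourth, we write a reflection as $1-ww^*$, which reduces the expansion of the class sum to a product of binomials. The extra element for $G(2,2,2k)$ acts by complementing subsets, so the split conjugacy classes of that group play no part.

Several ingredients are borrowed. Alternating restriction and induction, expanding a class sum into diagrams, and interpolating in $n$ all come from \cite{HR05} and are used in \cite{MS}, where the elements $Z_l$ below are attributed to notes of Ram. Benkart, Halverson and Harman \cite{BHH} develop the first of these for an arbitrary subgroup of a finite group. Idempotents indexed by paths are standard for multiplicity free towers \cite{OV,DLS}. Lemma \ref{wreath} is classical, and Lemma \ref{clifford} is the usual Clifford theory \cite{S89}, with the shift operator made explicit as in \cite{HR98,BG}. We prove both lemmas, and we assume no result of \cite{MS}.

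The closest later work that we know is by Buchweitz, Faber, Ingalls and Lewis \cite{BFIL}. They use Clifford theory to find the McKay quiver of $G(r,p,n)$, which determines the constituents of $V^{\otimes k}$ and thus the integer levels of the Bratteli diagram. Diagrammatic approaches to these algebras appear in \cite{AMM,Scr}, and semisimplicity for $(r,p)=(2,1)$ is studied in \cite{ABKMP}. Restriction to the smaller subgroup $G(r,p,n-1)$, where multiplicities can occur, was studied earlier by Marin \cite{Mar}.

Section \ref{pre} lists what we quote. Section \ref{ta} defines Tanabe algebras and proves Schur-Weyl duality, and Section \ref{crg} proves the branching rule for the groups. The Bratteli diagram is obtained in Section \ref{bd}, and the Jucys-Murphy elements are treated in Section \ref{jme}.

\medskip
\noindent{\bf Conventions:}
\begin{enumerate}[(i)]
\item We fix positive integers $r,p,m,n$ with $r=pm$. We take $k\in\Z_{\geq0}$ and $l\in\hf\Z_{\geq0}$.
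\item The components of an $r$-tuple are indexed by \emph{colors} $a\in\Z/r\Z$. Color $a$ is component $a+1$ in \cite{MS}.
\item Modules are finite dimensional complex left modules. The right modules of \cite{MS} correspond to ours by turning diagrams upside down.
\item Results of \cite{MS} are numbered as in its arXiv version.
\end{enumerate}

\section{Preliminaries}\label{pre}

Besides Maschke's theorem, Schur's lemma and Frobenius reciprocity, we use only the facts stated in this section.

\subsection{Partition algebra}\label{pa}

We follow \cite{HR05}. Let $A_k$ consist of the set partitions, or \emph{diagrams}, on the vertices $1,\ldots,k$ (top row) and $1',\ldots,k'$ (bottom row). Let $A_{k+\hf}\subseteq A_{k+1}$ consist of the diagrams in which $k+1$ and $(k+1)'$ share a block. The number of blocks of $d\in A_l$ satisfies $|d|\leq 2l$.

The algebra $\C A_l(n)$ has basis $A_l$. To multiply two diagrams, stack them and replace each component confined to the middle row by a factor $n$. Adjoining the block $\{k+1,(k+1)'\}$ embeds $\C A_k(n)$ in $\C A_{k+\hf}(n)$. A second basis $\{x_d\mid d\in A_l\}$ is defined by $d=\sum x_{d'}$, where $d'$ runs over the coarsenings of $d$, including $d$ itself.

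Let $v_1,\ldots,v_n$ be the standard basis of $V$, and put
$$V_k=V^{\otimes k},\qquad V_{k+\hf}=V^{\otimes k}\otimes v_n\subseteq V_{k+1}.$$
A \emph{labelling} is a map $f$ from the vertices to $\{1,\ldots,n\}$. It specifies an entry of a matrix on $V_k$, namely the one in row $(f(1),\ldots,f(k))$ and column $(f(1'),\ldots,f(k'))$. For $V_{k+\hf}$ we use the labellings with $f(k+1)=f((k+1)')=n$. The \emph{pattern} of $f$ is the diagram formed by its nonempty fibres.

There is an algebra homomorphism $\phi_l:\C A_l(n)\to\End(V_l)$ for which the entry of $\phi_l(d)$ at $f$ is $1$ if $f$ is constant on each block of $d$, and $0$ otherwise. Thus $\phi_l(x_d)$ is the indicator matrix of the labellings with pattern $d$. For $y\in\C A_k(n)$ and $z\in\C A_{k+\hf}(n)$, the definitions give
\begin{equation}\label{compat}
\phi_{k+\hf}(y)=\phi_k(y)\otimes1,\qquad \phi_{k+1}(z)|_{V_{k+\hf}}=\phi_{k+\hf}(z).
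\end{equation}

\subsection{Symmetric groups}

The box $b$ in row $i$ and column $j$ of a Young diagram has \emph{content} $c(b)=j-i$. For a Young diagram or a tuple of Young diagrams $\nu$, let $c(\nu)$ be the sum of the contents of all its boxes. If $\nu$ is a Young diagram and $X$ is a set with $|\nu|$ elements, let $S^\nu[X]$ be the Specht module built from tableaux filled with the elements of $X$. A bijection $X\to X'$ induces a map $S^\nu[X]\to S^\nu[X']$ by renaming entries.

\begin{thm}[{\cite[Chapter 2]{Sag}, \cite[I.7, Example 7]{Mac}}]\label{sym}
The modules $S^\nu[X]$ are the irreducible $\Sym(X)$-modules, each listed once. For $i\in X$, the restriction of $S^\nu[X]$ to $\Sym(X\setminus\{i\})$ is the direct sum of the Specht modules whose diagrams arise by removing one box from $\nu$. The sum of all transpositions acts on $S^\nu[X]$ as $c(\nu)$.
\end{thm}

\subsection{The method of little groups}

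Let $D$ be the group of diagonal $n\times n$ matrices whose diagonal entries are $r$-th roots of unity. A \emph{weight} is a map $\alpha:\{1,\ldots,n\}\to\Z/r\Z$, $i\mapsto\alpha_i$. It defines the character $\chi_\alpha(\mathrm{diag}(\omega_1,\ldots,\omega_n))=\prod_i\omega_i^{\alpha_i}$. Every $D$-module $M$ is the direct sum of its weight spaces $M_\alpha$, on which $D$ acts by $\chi_\alpha$.

\begin{thm}[{\cite[Section 8.2, Proposition 25]{Ser}}]\label{little}
Let $H$ be a subgroup of $S_n$. Choose a weight $\alpha$ from each $H$-orbit, and let $H_\alpha$ be its stabilizer. As $N$ runs over the irreducible $H_\alpha$-modules, the modules $\Ind_{D\rtimes H_\alpha}^{D\rtimes H}(\chi_\alpha\otimes N)$ are the irreducible $D\rtimes H$-modules, each listed once.
\end{thm}

The $\alpha$-weight space of this induced module is $N$. Hence a $D\rtimes H$-module $M$ is decomposed by decomposing each $M_\alpha$ under $H_\alpha$.

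\section{Tanabe algebras and Schur-Weyl duality}\label{ta}

Put $\tG=D\rtimes S_n$ and $\tL=D\rtimes S_{n-1}$. Let $\delta(g)$ be the product of the nonzero entries of $g\in\tG$. The character $\delta^m$ has order $p$ on both groups, and its kernels are
$$G=G(r,p,n)=(D\cap G)\rtimes S_n,\qquad L=L(r,p,n)=(D\cap G)\rtimes S_{n-1}.$$
Write $G_k=G$ and $G_{k+\hf}=L$. The \emph{centralizer algebra} at level $l$ is $E_l=\End_{G_l}(V_l)$.

The group $G$ permutes the summands of $V_{k+1}=\bigoplus_iV_k\otimes v_i$ transitively, and $L$ is the stabilizer of the last summand. Therefore
\begin{equation}\label{ind}
V_{k+1}=\Ind_L^G V_{k+\hf}.
\end{equation}
We embed $E_k$ in $E_{k+\hf}$ by $F\mapsto F\otimes1$. We embed $E_{k+\hf}$ in $E_{k+1}$ by taking the unique $G$-linear extension, which exists by (\ref{ind}).

For a set $B$ of vertices, let $\partial B$ be the number of its top vertices minus the number of its bottom vertices. Let $\Pi_l(q)$ consist of the $d\in A_l$ such that $q$ divides $\partial B$ for every block $B$. The numbers $\partial B$ add when blocks merge, whether by stacking or by coarsening. So the span $\C\Pi_l(q)$ is a subalgebra of $\C A_l(n)$, and it also has the basis $\{x_d\mid d\in\Pi_l(q)\}$.

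\begin{definition}
Let $A_l(r,p,n)$ consist of the $d\in\Pi_l(m)$ that satisfy at least one of the following:
\begin{enumerate}[(i)]
\item $d\in\Pi_l(r)$;
\item $|d|=n$, and the numbers $\partial B$ for the blocks of $d$ are all congruent modulo $r$;
\item $|d|>n$.
\end{enumerate}
The \emph{Tanabe algebra} $\T_l=\T_l(r,p,n)$ is the span of the $x_d$ with $d\in A_l(r,p,n)$.
\end{definition}

This set of diagrams is the union $\Pi_l\cup\Lambda_l\cup\Theta_l$ of \cite[Section 3]{MS}. The weight calculation in the next proof is Tanabe's \cite[Lemma 2.1]{T97}.

\begin{thm}\label{swd}
We have
\begin{equation}\label{inter}
\T_l=\C\Pi_l(m)\cap\phi_l^{-1}(E_l).
\end{equation}
Consequently $\T_l$ is an algebra and $\T_l\subseteq\T_{l+\hf}$. The maps $\phi_l:\T_l\to E_l$ respect the two towers. They are surjective, and they are bijective for $n\geq2l$.
\end{thm}

\begin{proof}
Two labellings lie in the same orbit of $G_l\cap S_n$ exactly when they have the same pattern. So the matrices $\phi_l(x_d)$ with $|d|\leq n$, which have disjoint supports, form a basis of the commutant of $G_l\cap S_n$. The remaining $\phi_l(x_d)$ are zero.

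Conjugation by $g\in D$ multiplies the entry at $f$ by $\chi_\beta(g)$, where $\beta_i=\partial(f^{-1}(i))$. The character $\chi_\beta$ is trivial on $D\cap G$ exactly when it is a power of $\delta^m$. This means that all the $\beta_i$ are congruent modulo $r$ to a single multiple of $m$. An empty fibre has $\beta_i=0$, so the condition says that the pattern of $f$ lies in $A_l(r,p,n)$.

Hence $\phi_l(\sum_d\gamma_dx_d)\in E_l$ if and only if every $d$ with $\gamma_d\neq0$ and $|d|\leq n$ lies in $A_l(r,p,n)$. This proves (\ref{inter}) and surjectivity. If $n\geq 2l$, no diagram has more than $n$ blocks, so $\phi_l$ is injective. The inclusion $\T_k\subseteq\T_{k+\hf}$ follows from (\ref{inter}) and (\ref{compat}), and $\T_{k+\hf}\subseteq\T_{k+1}$ holds by definition. Compatibility of the towers is (\ref{compat}).
\end{proof}

\section{Complex reflection groups}\label{crg}

Let $\Y(r,n)$ be the set of tuples $\La=(\La_a)_{a\in\Z/r\Z}$ of Young diagrams with $n$ boxes in all. We write $\La\in\mu+\square_a$ if $\La$ arises from $\mu$ by adding one box to the component of color $a$. For $\La\in\Y(r,n)$, put
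$$V^\La=\bigoplus_\alpha\ \bigotimes_{a\in\Z/r\Z}S^{\La_a}[\alpha^{-1}(a)],$$
where $\alpha$ runs over the weights with $|\alpha^{-1}(a)|=|\La_a|$ for all $a$. This is a $\tG$-module: $D$ acts on the summand $\alpha$ by $\chi_\alpha$, and $S_n$ renames entries. The group $\tL$ is the direct product of $G(r,1,n-1)$ and the group of matrices $\mathrm{diag}(1,\ldots,1,\omega)$ with $\omega^r=1$. For $\mu\in\Y(r,n-1)$, let $V^{\mu,a}$ be the module $V^\mu$ on which this matrix acts as $\omega^a$.

Define $\sh\La$ by $(\sh\La)_{a+1}=\La_a$. The summand $\alpha$ of $V^\La$ and the summand $\alpha+(1,\ldots,1)$ of $V^{\sh\La}$ have the same tensor factors. Identifying them gives a linear bijection $\sh:V^\La\to V^{\sh\La}$, and $\sh^r=1$.

For $i\neq j$ and $\omega^r=1$, let $s_{ij}^\omega\in G$ be the reflection that sends $v_j$ to $\omega v_i$, sends $v_i$ to $\omega^{-1}v_j$, and fixes the other basis vectors. Put
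$$\kappa_q=\frac1r\sum_{1\leq i<j\leq q}\ \sum_{\omega^r=1}s_{ij}^\omega\qquad(q=n-1,\,n).$$

\begin{lemma}\label{wreath}
\begin{enumerate}[(a)]
\item The $V^\La$ and the $V^{\mu,a}$ are the irreducible modules of $\tG$ and of $\tL$ respectively, each listed once.
\item $\Ind_{\tL}^{\tG}V^{\mu,a}\cong\bigoplus_{\La\in\mu+\square_a}V^\La$.
\item The map $\sh$ is an isomorphism $\delta\otimes V^\La\to V^{\sh\La}$. Likewise $\delta\otimes V^{\mu,a}\cong V^{\sh\mu,a+1}$.
\item $\kappa_n$ acts on $V^\La$ as $c(\La)$, and $\kappa_{n-1}$ acts on $V^{\mu,a}$ as $c(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stabilizer of $\alpha$ in $S_n$ is $\prod_a\Sym(\alpha^{-1}(a))$. For $S_{n-1}$, delete $n$ from its fibre. Now apply Theorems \ref{little} and \ref{sym}.

(b) The weights of $V^\La$ with $\alpha_n=a$, if there are any, form one $S_{n-1}$-orbit. Apply the branching rule of Theorem \ref{sym} to the factor of color $a$ in such a weight space. It shows that $V^{\mu,a}$ occurs in $V^\La$ once if $\La\in\mu+\square_a$, and otherwise not at all. Frobenius reciprocity gives the claim.

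(c) The map $\sh$ commutes with $S_n$ and adds $(1,\ldots,1)$ to each weight. The character $\delta$ is trivial on $S_n$ and equals $\chi_{(1,\ldots,1)}$ on $D$. The same argument applies to $V^{\mu,a}$.

(d) On vectors of weight $\alpha$, the reflection $s_{ij}^\omega$ acts as $\omega^{\alpha_j-\alpha_i}$ times the transposition $(i\,j)$. Its average over $\omega$ is therefore $(i\,j)$ if $\alpha_i=\alpha_j$, and $0$ otherwise. So $\kappa_n$ acts as the sum of the transpositions in the groups $\Sym(\alpha^{-1}(a))$, which is $\sum_ac(\La_a)$. The second claim is the first with $n-1$ in place of $n$.
\end{proof}

Let $t\in\Z/p\Z$ act by $\La\mapsto\sh^{tm}\La$ and by $(\mu,a)\mapsto(\sh^{tm}\mu,a+tm)$. The orbits $[\La]$ and $[\mu,a]$ are the necklaces and colored necklaces of \cite{MS}. Let $h=h(\La)$ be the order of the stabilizer of $\La$. Then $\A=\sh^{-r/h}$ maps $V^\La$ to itself and satisfies $\A^h=1$. It commutes with $G$ by Lemma \ref{wreath}(c), because $m$ divides $r/h$.

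For $\epsilon^h=1$, let $V^{[\La],\epsilon}$ be the $\epsilon$-eigenspace of $\A$. Let $V^{[\mu,a]}$ be the restriction of $V^{\mu,a}$ to $L$. Up to isomorphism these modules do not depend on the orbit representatives, since $\sh^m$ intertwines the group actions and commutes with $\A$.

\begin{lemma}\label{clifford}
The $V^{[\La],\epsilon}$ and the $V^{[\mu,a]}$ are the irreducible modules of $G$ and of $L$ respectively, each listed once.
\end{lemma}

\begin{proof}
Let $(\tK,K)$ be $(\tG,G)$ or $(\tL,L)$, and let $M,N$ be $\tK$-modules. The cyclic group $\tK/K$ acts on $\Hom_K(M,N)$ by conjugation, with eigenspace decomposition
$$\Hom_K(M,N)=\bigoplus_{t\in\Z/p\Z}\Hom_{\tK}(\delta^{tm}\otimes M,N).$$
Take $M$ and $N$ irreducible. By Lemma \ref{wreath}(a) and (c), this space is zero if their labels lie in different orbits. If $M=N$, its dimension is the order of the stabilizer of the label.

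The stabilizer of $(\mu,a)$ is trivial, as one sees from the second coordinate. So $V^{[\mu,a]}$ is irreducible. For $V^\La$, the operators $1,\A,\ldots,\A^{h-1}$ shift weights by different amounts and are thus linearly independent. Hence $\End_G(V^\La)=\C[\A]\cong\C^h$. It follows that the $h$ eigenspaces of $\A$ are irreducible and pairwise nonisomorphic. The lists are complete because every irreducible $K$-module occurs in some irreducible $\tK$-module.
\end{proof}

\begin{thm}[Branching rule]\label{branch}
We have
$$\Ind_L^GV^{[\mu,a]}\cong\bigoplus_{\La\in\mu+\square_a}\ \bigoplus_{\epsilon^{h(\La)}=1}V^{[\La],\epsilon},$$
and the summands are pairwise nonisomorphic. Equivalently, $\Res^G_LV^{[\La],\epsilon}$ is the direct sum of the $V^{[\mu,a]}$ with $\La\in\mu+\square_a$, each orbit $[\mu,a]$ being taken once.
\end{thm}

\begin{proof}
Representatives for $S_n/S_{n-1}$ serve for both $G/L$ and $\tG/\tL$. So the left side is the restriction of $\Ind_{\tL}^{\tG}V^{\mu,a}$ to $G$, and Lemma \ref{wreath}(b) gives the formula. The boxes that can be added to $\mu_a$ lie on different diagonals, so the tuples $\La$ in the sum have different values of $c(\La)$. Since $c(\sh\La)=c(\La)$, they lie in different orbits. The last statement is Frobenius reciprocity.
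\end{proof}

\begin{remark}\label{basis}
Although we do not need them, the bases of \cite[Theorem 4.10]{MS} are visible in this model. Transport Young's seminormal basis to each $S^\nu[X]$ along the increasing bijection $\{1,\ldots,|X|\}\to X$. Tensor products of these vectors form a basis $\{v_T\}$ of $V^\La$, indexed by the standard tableaux of shape $\La$, and $\sh v_T=v_{\sh T}$. The group $\langle\A\rangle$ permutes this basis freely, as the color of the entry $n$ shows. Hence the vectors $\sum_{t=0}^{h-1}\epsilon^tv_{\sh^{tr/h}T}$, with $n$ in one of the last $r/h$ components of $T$, form a basis of $V^{[\La],\epsilon}$.
\end{remark}

\section{Bratteli diagram of Tanabe algebras}\label{bd}

We define a simple graph $\widehat{\T}(r,p,n)$ with vertex set $\Omega_l$ at level $l$. The set $\Omega_0$ consists of $([((n),\emptyset,\ldots,\emptyset)],1)$. The set $\Omega_{l+\hf}$ consists of the vertices reached from $\Omega_l$ by the following edges.

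\smallskip
\emph{From level $k$ to level $k+\hf$}: join $([\La],\epsilon)$ to each $[\mu,a]$ with $\La\in\mu+\square_a$.

\emph{From level $k+\hf$ to level $k+1$}: join $[\mu,a]$ to each $([\nu],\epsilon)$ with $\nu\in\mu+\square_{a+1}$ and $\epsilon^{h(\nu)}=1$.
\smallskip

These rules commute with $\sh$, so any representative of the starting orbit may be used. To a vertex $\rho\in\Omega_l$ we attach an irreducible $G_l$-module and an integer:
\begin{align*}
U^\rho&=V^{[\La],\epsilon},& c(\rho)&=c(\La)&&\text{if }\rho=([\La],\epsilon),\\
U^\rho&=V^{[\mu,a]}\otimes\C v_n\cong V^{[\mu,a+1]},& c(\rho)&=c(\mu)&&\text{if }\rho=[\mu,a].
\end{align*}
Different vertices of one level give nonisomorphic modules, by Lemma \ref{clifford}. In \cite{MS}, $V_{k+\hf}$ is identified with $\Res^G_LV_k$, so the factor $\C v_n$ is omitted. This affects neither $E_{k+\hf}$ nor the labels of its modules.

A \emph{path to level $l$} is a sequence $P=(\rho_0,\rho_{\hf},\ldots,\rho_l)$ with $\rho_j\in\Omega_j$ and with consecutive vertices joined by an edge.

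\begin{lemma}\label{paths}
There are decompositions of $G_l$-modules
$$V_l=\bigoplus_PW_P,\qquad W_P\cong U^{\rho_l},$$
indexed by the paths $P$ to level $l$, with the following property. If $e_P\in E_l$ is the projection onto $W_P$, and $Q$ is a path to level $j\leq l$, then in $E_l$
\begin{equation}\label{refine}
e_Q=\sum_{P\text{ extends }Q}e_P.
\end{equation}
\end{lemma}

\begin{proof}
The module $V_0$ is trivial, so $V_0\cong U^{\rho_0}$. Suppose that $V_l=\bigoplus_QW_Q$ has been constructed. Put $W_Q'=W_Q\otimes v_n$ if $l$ is an integer, and $W'_Q=\bigoplus_{g\in G/L}gW_Q=\Ind_L^GW_Q$ otherwise. Then $V_{l+\hf}=\bigoplus_QW'_Q$, using (\ref{ind}) in the second case. The image of $e_Q$ in $E_{l+\hf}$ is the projection onto $W'_Q$. By Theorem \ref{branch}, $W'_Q$ is the direct sum of one copy of $U^\rho$ for each $\rho\in\Omega_{l+\hf}$ joined to the end of $Q$. Call this copy $W_{(Q,\rho)}$. This gives (\ref{refine}) for consecutive levels, and hence for all levels.
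\end{proof}

For $\rho\in\Omega_l$, let $\T_l^\rho=\Hom_{G_l}(U^\rho,V_l)$. The algebra $E_l$ acts on this space by composition, and $\T_l$ acts through $\phi_l$.

\begin{thm}\label{main}
Let $n$ and $l$ be arbitrary.
\begin{enumerate}[(a)]
\item The algebra $E_l$ is semisimple. Its irreducible modules are the $\T_l^\rho$ with $\rho\in\Omega_l$, each listed once. The dimension of $\T_l^\rho$ is the number of paths ending at $\rho$. Under the commuting actions of $G_l$ and $E_l$,
$$V_l\cong\bigoplus_{\rho\in\Omega_l}U^\rho\otimes\T_l^\rho.$$
\item For $l>0$, the restriction of $\T_l^\rho$ to $E_{l-\hf}$ is $\bigoplus_\tau\T_{l-\hf}^\tau$, where $\tau$ runs over the vertices of $\Omega_{l-\hf}$ joined to $\rho$.
\item For each path $P=(\rho_0,\ldots,\rho_l)$ ending at $\rho$, there is a vector $u_P\in\T_l^\rho$, unique up to a scalar, such that $E_ju_P\cong\T_j^{\rho_j}$ for all $j\leq l$. These vectors form a basis of $\T_l^\rho$, the \emph{Gelfand-Tsetlin basis}.
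\end{enumerate}
If $n\geq2l$, all of this holds with $\T_j(r,p,n)$ in place of $E_j$ for $j\leq l$. In particular, $\widehat{\T}(r,p,n)$ up to level $l$ is then the Bratteli diagram of the Tanabe algebras.
\end{thm}

\begin{proof}
For each path $P$ ending at $\rho$, choose an isomorphism $u_P:U^\rho\to W_P$. By Schur's lemma, these maps form a basis of $\T_l^\rho$, and $E_l\cong\bigoplus_\rho\End(\T_l^\rho)$ with the $e_P$ as diagonal matrix units. Evaluation of maps gives the decomposition of $V_l$. This proves (a).

Let $Q$ be a path to level $j\leq l$. By (\ref{refine}),
\begin{equation}\label{act}
e_Qu_P=\begin{cases}u_P,&\text{if $P$ extends $Q$},\\0,&\text{otherwise}.\end{cases}
\end{equation}
The sum of the $e_Q$ over the paths ending at $\tau\in\Omega_j$ is the identity of the factor $\End(\T_j^\tau)$ of $E_j$. So the $\T_j^\tau$-isotypic component of $\T_l^\rho$ is spanned by the $u_P$ with $P$ passing through $\tau$.

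For $j=l-\hf$, this component has dimension $\dim\T_j^\tau$ if $\tau$ is joined to $\rho$, and it is zero otherwise. This proves (b).

The isotypic components belonging to the vertices of $P$ intersect in $\C u_P$, which gives the uniqueness in (c). Finally, let $Q$ be the part of $P$ up to level $j$. Then $E_ju_P=E_je_Qu_P$ is a nonzero quotient of the irreducible module $E_je_Q\cong\T_j^{\rho_j}$. This completes (c). The last assertions follow from Theorem \ref{swd}.
\end{proof}

\begin{example}\label{ex}
Take $(r,p,n)=(2,2,4)$. The vertices at level $2$ come from
$$((4),\emptyset),\qquad((3,1),\emptyset),\qquad((2),(1,1)),\qquad((2),(2)),$$
and the last pair gives two vertices, with $\epsilon=\pm1$. Each vertex is reached by one path, so $\T_2(2,2,4)\cong\C^5$. Correspondingly, $A_2(2,2,4)$ consists of the four diagrams of $\Pi_2(2)$ and the diagram with four singleton blocks.
\end{example}

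\section{Jucys-Murphy elements for Tanabe algebras}\label{jme}

Let $k=\lceil l\rceil$. For a nonempty set $S\subseteq\{1,\ldots,k\}$, put $S'=\{t'\mid t\in S\}$. Let $b_S$ be the diagram with blocks $S\cup S'$ and $\{t,t'\}$ for $t\notin S$. Splitting the block $S\cup S'$ into two nonempty sets $I$ and $I^c$ gives a diagram $d_I$. As in \cite[Section 7]{MS}, define
$$Z_l=\binom n2+\sum_{S\neq\emptyset}(-1)^{|S|}\Bigl((n-1)b_S+\sum_{\{I,I^c\}}(-1)^{\partial I}(d_I-b_S)\Bigr),$$
where the inner sum runs over the unordered splittings with $d_I\in\Pi_l(r)$. Then $Z_l\in\C\Pi_l(r)\subseteq\T_l$. The \emph{Jucys-Murphy elements} are
$$M_l=Z_l-Z_{l-\hf}\qquad(l>0).$$

\begin{lemma}\label{Z}
On $V_l$, the element $Z_l$ acts as $\kappa_n$ if $l$ is an integer, and as $\kappa_{n-1}$ otherwise. Consequently
\begin{equation}\label{spectral}
\phi_l(Z_l)=\sum_{P=(\rho_0,\ldots,\rho_l)}c(\rho_l)\,e_P.
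\end{equation}
\end{lemma}

\begin{proof}
First let $l=k$. We have $s_{ij}^\omega=1-ww^*$, where $w=v_j-\omega v_i$ and $w^*$ is its conjugate transpose. So the entry of $(s_{ij}^\omega)^{\otimes k}$ at a labelling $f$ is
$$\sum_{S\subseteq\{1,\ldots,k\}}(-1)^{|S|}\prod_{t\notin S}\mathbf 1\{f(t)=f(t')\}\prod_{t\in S}w_{f(t)}\overline{w_{f(t')}}.$$
Since $w$ has only the two nonzero coordinates $w_i=-\omega$ and $w_j=1$, the last product is
$$\sum_{I\subseteq S\cup S'}(-\omega)^{\partial I}\,\mathbf 1\{f=i\text{ on }I,\ f=j\text{ on }I^c\}.$$
To obtain $2\kappa_n$, we average over $\omega$ and sum over the ordered pairs $i\neq j$. The average keeps the sets $I$ with $r\mid\partial I$, each with the sign $(-1)^{\partial I}$. Apart from its sign, the term $(S,I)$ then sums to the matrix of
$$\begin{cases}n(n-1),&\text{if }S=\emptyset,\\(n-1)b_S,&\text{if $S\neq\emptyset$ and one of $I,I^c$ is empty},\\ d_I-b_S,&\text{if $I$ and $I^c$ are both nonempty}.\end{cases}$$
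As $\partial I^c=-\partial I$, the sets $I$ and $I^c$ contribute equally. The total is therefore $2\phi_k(Z_k)$.

Now let $l=k-\hf$. The element $Z_l$ arises from $Z_k$ by deleting the terms $d_I-b_S$ in which $I$ separates $k$ from $k'$. These terms vanish at every labelling with $f(k)=f(k')$. So $\phi_l(Z_l)$ is the diagonal block of $\kappa_n$ belonging to the summand $V_{k-1}\otimes v_n$ of $V_k$. A reflection $s_{ij}^\omega$ with $n\in\{i,j\}$ carries this summand to a different one, and thus contributes nothing to the block. The other reflections give $\kappa_{n-1}$.

Equation (\ref{spectral}) now follows from Lemmas \ref{wreath}(d) and \ref{paths}.
\end{proof}

For $(r,p,n)=(2,2,2k)$, the diagram $d$ with $2k$ singleton blocks lies in $A_k(2,2,2k)$. Put $M_{k,2,2}=x_d$, and let $\rho_\pm=([((k),(k))],\pm1)$.

\begin{thm}\label{jm}
Let $n$ and $l$ be arbitrary.
\begin{enumerate}[(a)]
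\item The elements $M_{\hf},M_1,\ldots,M_l$ of $\T_l(r,p,n)$ commute pairwise.
\item For every path $P=(\rho_0,\ldots,\rho_l)$, the Gelfand-Tsetlin vector $u_P$ satisfies
\begin{align*}
M_ku_P&=c(\rho_k/\rho_{k-\hf})\,u_P&&(1\leq k\leq l),\\
M_{k+\hf}u_P&=-c(\rho_k/\rho_{k+\hf})\,u_P&&(0\leq k\leq l-\tfrac12).
\end{align*}
Here $\rho_k/\rho_{k-\hf}$ is the box added, and $\rho_k/\rho_{k+\hf}$ is the box removed, along the corresponding edge of $P$.
\item Let $(r,p,n)=(2,2,2k)$. The element $M_{k,2,2}$ is central in $\T_k$. It acts as $\pm k!$ on $\T_k^{\rho_\pm}$ and as zero on every other irreducible module. The two modules $\T_k^{\rho_\pm}$ are one-dimensional, and each of $M_{\hf},\ldots,M_k$ acts on both by the same scalar.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{spectral}) and (\ref{act}), we have $Z_ju_P=c(\rho_j)u_P$ for all $j\leq l$. Taking differences proves (b).

For (a), equations (\ref{spectral}) and (\ref{refine}) show that each $\phi_l(M_j)$ is a linear combination of the orthogonal idempotents $e_P$. So the $M_j$ commute when $n\geq2l$, since $\phi_l$ is then injective. For fixed $r$ and $l$, the coefficients of $M_iM_j-M_jM_i$ in the diagram basis of $\C A_l(n)$ are polynomials in $n$. They vanish for all large $n$, and hence for all $n$.

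For (c), let $X$ be a $k$-element subset of $\{1,\ldots,2k\}$. Let $w_X$ be the sum of the $k!$ basis tensors whose indices list $X$ in some order, and let $W$ be the span of all the $w_X$. A labelling has the singleton pattern exactly when it is a bijection. So $M_{k,2,2}$ kills each basis tensor with a repeated index, and it sends each term of $w_X$ to $w_{X^c}$. Thus
$$M_{k,2,2}V_k=W,\qquad M_{k,2,2}\,w_X=k!\,w_{X^c}.$$
The weight of $w_X$ is the indicator function of $X$, and $\pi w_X=w_{\pi X}$ for $\pi\in S_n$. This identifies $W$ with $V^{((k),(k))}$ in such a way that $\A w_X=w_{X^c}$. Therefore $W=U^{\rho_+}\oplus U^{\rho_-}$, and $M_{k,2,2}$ acts on these summands as $\pm k!$. For $u\in\T_k^\rho$, the map $M_{k,2,2}u$ has image in $W$, so it is zero unless $\rho=\rho_\pm$. The inclusion of $U^{\rho_\pm}$ in $V_k$ is an eigenvector in $\T_k^{\rho_\pm}$ with eigenvalue $\pm k!$.

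A path to $\rho_\pm$ turns $((2k),\emptyset)$ into $((k),(k))$ in $k$ moves of one box. Every move must therefore go from color $0$ to color $1$, and both components remain single rows. The pairs before the last have trivial stabilizers. So there is exactly one path to each of $\rho_\pm$, and the two paths add and remove the same boxes. Hence $\dim\T_k^{\rho_\pm}=1$, and (b) gives the same scalars on both modules. Finally, $M_{k,2,2}$ acts as a scalar on every irreducible module of the semisimple algebra $\T_k$, so it is central.
\end{proof}

\begin{example}
In Example \ref{ex}, the definition gives $Z_2=1+s+e$, where $s=\{\{1,2'\},\{2,1'\}\}$ and $e=\{\{1,2\},\{1',2'\}\}$. On the modules belonging to the four pairs listed there, $(s,e)$ acts as $(1,4)$, $(1,0)$, $(-1,0)$ and $(1,0)$. The eigenvalues of $Z_2$ are thus $6,2,0,2$, which are the four content sums.
\end{example}

\begin{remark}\label{reading}
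Theorems \ref{main}(c) and \ref{jm} give \cite[Theorem 7.6]{MS}, with the following two clarifications.
\begin{enumerate}[(i)]
\item Our $M_{\hf}$ is the scalar $1-n$, whereas \cite{MS} sets it equal to $1$. The choice does not affect commutativity, but the eigenvalue formula for $k=0$ requires $1-n$.
\item The basis is unique in the sense of Theorem \ref{main}(c), and this is also the sense used in the proof in \cite{MS}. The eigenvalue equations alone do not determine it in general. To see this, take $r\geq5$, $n\geq12$ and $l=6$. Fix a path to the vertex $((n-2),(1),\emptyset,(1),\emptyset,\ldots)$ at level $4$. Continue it by moving one box from color $1$ to color $2$ and one box from color $3$ to color $4$. The two possible orders give different paths with the same end. Every box in these moves has content $0$, so the two basis vectors have the same eigenvalue for each $M_j$.
\end{enumerate}
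\end{remark}

\end{document}
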